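# The singular unitary dual of $E_7$ and the exact range of the Dvorsky–Sahi correspondence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dvorsky and Sahi attach to a unitary representation $\pi$ of a form of $\mathrm{Spin}_9$ or $F_4$ a representation $\Theta(\pi)$ of the Siegel parabolic of $E_{7(-25)}$. They show that it extends to $E_{7(-25)}$ for almost every $\pi$ with respect to a Plancherel measure. For $\mathrm{Spin}_9$ we determine exactly when $\Theta(\pi)$ extends, both for $E_{7(-25)}$ and for split $E_7$ over every local field of characteristic zero. This classifies the singular irreducible unitary representations of these groups. For the three Cayley planes of $F_4$ we construct the extension at every point of the Plancherel support, and for a family of representations outside it.

## 1. Results

Let $F$ be a local field of characteristic $0$. Let $G$ be the group of $F$-points of a simply connected group of type $E_7$ having a parabolic subgroup $P=LN$ with abelian radical $N$. Either $G$ is split, or $F=\mathbb R$ and $G=E_{7(-25)}$ (the *Hermitian* case). All representations are unitary, on separable Hilbert spaces. The symbol $\prec$ denotes weak containment.

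The group $N$ is an Albert algebra, so its characters have rank $0,1,2$ or $3$. A representation of $G$ is *singular* if its $N$-spectral measure is concentrated in rank at most $2$.

The characters of rank two form one $L$-orbit in the split case and three in the Hermitian case. The stabilizer $P_\xi$ of such a character has reductive part $H\times F^\times$, where $H$ is a form of $\mathrm{Spin}_9$. For a representation $\pi$ of $H$, put
$$\Theta(\pi)=\operatorname{Ind}_{P_\xi}^P(\pi\otimes\xi).$$
In the Hermitian case the same formula is used for $\xi$ of rank three, with a real form $G'$ of $F_4$ in place of $H$.

### Previous results

For classical groups, Howe and Li classified the representations of low rank as twisted stable range theta lifts [Ho, L1, L2]. For $E_7$ the following was known.

* For $E_{7(-25)}$, the main theorem of [DS] says that $\Theta(\pi)$ extends to $G$ for *almost every* $\pi$ in $L^2(H/\mathrm{Spin}(8))$, and likewise in $L^2(G'/H')$ for certain subgroups $H'$. The rank-two statement was carried over to $E_{7(7)}$ and $E_7(\mathbb C)$ in [DS2]. These papers also show that a low-rank representation is determined by its restriction to $P$.
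* In the Hermitian case $\Theta(1)$ extends for every singular orbit [Sah]. Definite orbits correspond to highest and lowest weight modules, which are classified [EHW] and whose isotropy representations are known [Y].
* Salmasian [Sal] injects the representations of $E_{7(7)}$ of rank two, for a different notion of rank, into the unitary dual of $SL_2(\mathbb R)\times\mathrm{Spin}(4,5)$. Among the representations $\theta(\pi)$ of Theorem A below, only $\theta(1)$ has rank two in his sense.
* Frahm and Labriet [FL] recently obtained correspondences between $F_4$ and groups of type $A_1$ from the Plancherel formulas of the Cayley planes.

To my knowledge, the set of $\pi$ for which $\Theta(\pi)$ extends had not been determined for any noncompact $H$.

### New results

Call a representation $\pi$ of $H$ **thin** if the following holds.

* *Hermitian case.* The restriction of $\pi$ to the standard subgroup $\mathrm{Spin}(8)$ is a sum of spaces $\mathrm{Harm}_k(\mathbb R^8)$ of spherical harmonics.
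* *Split case.* The representation $\pi$ has Howe rank at most $2$. That is, the Pfaffian vanishes on the spectrum of $\pi|_{\Lambda^2F^4}$, where $\Lambda^2F^4$ is the centre of the unipotent radical of the stabilizer of a maximal isotropic subspace of $F^9$.

**Theorem A.** *Let $\xi$ have rank two, with orbit $\mathcal O$.*

1. *$\Theta(\pi)$ extends to $G$ if and only if $\pi$ is thin. The extension $\theta(\pi)$ is unique.*
2. *$\theta$ is an equivalence from the thin representations of $H$ to the representations of $G$ with $N$-spectral measure concentrated on $\mathcal O$.*
3. *The singular irreducible representations of $G$ are the trivial representation, the minimal representations (one for each rank-one orbit), and the $\theta(\pi)$ with $\pi$ in the following table.*

| Case | $H$ | Irreducible thin representations |
|---|---|---|
| Split | split $\mathrm{Spin}_9(F)$ | The trivial representation, and the theta lifts of all genuine irreducible unitary representations of $\mathrm{Mp}_2(F)$. These are pairwise inequivalent. |
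| Signature $(1,1)$ | $\mathrm{Spin}(1,8)$ | The trivial representation, the spherical principal and complementary series, and for each $k\ge1$ the unitary constituent of the spherical principal series with $\mathrm{Spin}(8)$-types $\mathrm{Harm}_j(\mathbb R^8)$, $j\ge k$. |
| Signature $(2,0)$ or $(0,2)$ | $\mathrm{Spin}(9)$ | $\mathrm{Harm}_k(\mathbb R^9)$, $k\geq0$. |

The last row recovers the known highest weight case. In the second row, the Plancherel measure used in [DS] sees only the principal series. The first row includes all $p$-adic fields.

Now let $G$ be Hermitian. Let $\Pi_1$ be a minimal representation, let $\Pi_2=\theta(1)$ for a rank-two orbit, and put $\Pi=\Pi_2\otimes\Pi_1$. By [DS, §3], $\Pi|_P=\Theta(\gamma)$, where $\gamma=L^2(G'/H')$ and $G'/H'$ is one of
$$F_{4(-52)}/\mathrm{Spin}(9),\qquad F_{4(-20)}/\mathrm{Spin}(9),\qquad F_{4(-20)}/\mathrm{Spin}(1,8).$$

**Theorem B.** *Let $\pi$ be a representation of $G'$. Suppose that $\pi|_K\prec\gamma|_K$ for $K=\mathrm{Spin}(9)$ and, if $G'$ is noncompact, for $K=\mathrm{Spin}(1,8)$. Then $\Theta(\pi)$ has an extension $\theta(\pi)$ to $G$, given by formula (4) below. The construction preserves intertwining spaces and direct integrals, and $\theta(\gamma)=\Pi$.*

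*The hypothesis holds for **every** $\pi$ in the support of $\gamma$. For $F_{4(-20)}/\mathrm{Spin}(9)$ it also holds for the spherical complementary series $\pi_\nu$, $0<\nu\le4$ (normalized by $\rho=11$), which lie outside the support.*

Theorem B gives a sufficient condition only, and I do not treat triple tensor products.

The method is to define the actions of two parabolic subgroups and glue them by Tits' amalgam theorem. Torasso [To] used this theorem for minimal representations, and Sabourin [Sab] for some unipotent ones. The new step is that the remaining relations depend only on the weak equivalence class of $\pi$ restricted to a much smaller subgroup. They can therefore be inherited from a tensor product in which $\pi$ itself does not occur.

## 2. Preliminaries

We use Mackey's theory of unitary induction freely, including the bijection it gives on intertwining operators. We also use the Howe–Moore theorem [HM]: for a simply connected almost simple isotropic group, a vector fixed by a root subgroup is fixed by the whole group. Proper algebraic subsets of the orbits below are null sets.

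### 2.1. Subgroups

Number the simple roots as in Bourbaki. Let $B$ be a minimal $F$-parabolic. Let $Q,R,P$ be the standard maximal parabolics omitting $\alpha_1,\alpha_6,\alpha_7$ respectively. The derived Levi group $G_1$ of $Q$ is split $\mathrm{Spin}_{12}$ or $\mathrm{Spin}(2,10)$.

The highest roots of $G$ and $G_1$, together with $\alpha_7$, are strongly orthogonal. Their coroots span a split torus with root system $C_3$, on which these roots become $2e_1,2e_2,2e_3$. Write $U_a$ for the root groups of this torus.

The derived group $M$ of its centralizer is split or compact $\mathrm{Spin}_8$, with simple roots $\alpha_2,\dots,\alpha_5$. It acts on $U_{\pm e_i\pm e_j}$ by the three eight-dimensional representations $\mathbb O_{12},\mathbb O_{13},\mathbb O_{23}$, attached to the nodes $\alpha_3,\alpha_2,\alpha_5$. Representatives $w_{ij}\in L$ of the transpositions normalize $M$ and permute these representations.

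Let $S\cong SL_2(F)$ belong to $\alpha_7$, with torus $T_3$ and Borel subgroup $B_3=T_3U_{2e_3}$. Put
$$Z=U_{2e_1}U_{e_1+e_2}U_{2e_2},\qquad Y=U_{e_1+e_3}U_{e_2+e_3},\qquad X=U_{e_1-e_3}U_{e_2-e_3},$$
and let $X^-$ be opposite to $X$. Then $N=ZYU_{2e_3}$. The unipotent radical of $R$ is $U=XYZ$, with centre $Z$, and $R=(P\cap R)S$. The Levi subgroup $L_0$ of $P\cap R$ normalizes $S$. Its derived group is the spin group of a ten-dimensional quadratic form on $Z$.

Write $(t_1,t_2,t_3)$ for the character of $N$ with components $t_i$ on $U_{2e_i}$ and trivial on the other root groups. Every rank-two orbit $\mathcal O$ contains some $\xi=(t_1,t_2,0)$. The restriction $\xi|_Z$ is anisotropic, and $H$ is its stabilizer in $\mathrm{Spin}_{10}$. Let $\Omega$ be the $R$-orbit of $\xi|_Z$ and $R_\xi$ its stabilizer. Then
$$P_\xi=(H\times T_3)X^-N,\qquad R_\xi=(H\times S)U.$$
The vector representation of $H$ restricts to $M$ as $\mathbb O_{12}\oplus1$. The stabilizer in $H$ of either line $U_{2e_1}$, $U_{2e_2}$ is $M$. Thus
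$$H\cap Q=H\cap w_{12}^{-1}Qw_{12}=M.\tag{1}$$

Completing the square shows that the $(P\cap R)$-orbit of $\xi$ is conull in $\mathcal O$. The $B$-orbit of $\xi$ is also conull, except in signature $(1,1)$. In that case there are two open $B$-orbits, through $\xi$ and $w_{12}\xi$, distinguished by the sign on $U_{2e_1}$.

### 2.2. Restriction to $R$

The quotient $U/\ker(\xi|_Z)$ is a Heisenberg group. Its symplectic space is the tensor product of the standard representation of $S$ with a sixteen-dimensional quadratic space of discriminant $1$, on which $H$ acts. The Weil representation therefore gives a representation $\omega_\xi$ of $R_\xi$. Its Schrödinger model on $L^2(X)$ is
$$\omega_\xi|_{(H\times B_3)U}=\operatorname{Ind}_{(H\times B_3)YZ}^{(H\times B_3)U}\xi .$$

Let $\sigma$ be a representation of $G$. The part of $\sigma|_R$ with $Z$-spectrum in $\Omega$ is $\operatorname{Ind}_{R_\xi}^R(\eta\otimes\omega_\xi)$ for a unique representation $\eta$ of $H\times S$; compare [Sal]. For every $\eta$,
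$$\operatorname{Ind}_{R_\xi}^R(\eta\otimes\omega_\xi)\big|_{P\cap R}=\operatorname{Ind}_{(H\times B_3)YZ}^{P\cap R}(\eta\otimes\xi).\tag{2}$$

### 2.3. Heisenberg reduction

This is the inductive device of [Ho, L2, DS]. Let $\mathcal G$ be $G$, $G_1$, or, in the split case, $M$. Let $Q_{\mathcal G}$ be its Heisenberg parabolic, with unipotent radical $V_{\mathcal G}$ and derived Levi group $\mathcal G^\flat$. Thus
$$G^\flat=G_1,\qquad G_1^\flat=M\times S,\qquad M^\flat=S_2\times S_3\times S_5,$$
where $S_i$ is the $SL_2$ of $\alpha_i$.

The stabilizer of a nontrivial character $t$ of the centre of $V_{\mathcal G}$ is $\mathcal G^\flat V_{\mathcal G}$. The Heisenberg representation extends uniquely to a representation $\omega_t$ of this group. For $\mathcal G=G$ this is part of the construction of the minimal representation [KS, To]. In the other cases it is the Weil representation for an even-dimensional quadratic space.

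For a representation $\rho$ of $\mathcal G$, define its *reductions* $\rho_t$, which are representations of $\mathcal G^\flat$, by
$$\rho|_{Q_{\mathcal G}}=\rho^{\mathcal G}\oplus\bigoplus_t\operatorname{Ind}_{\mathcal G^\flat V_{\mathcal G}}^{Q_{\mathcal G}}(\rho_t\otimes\omega_t).\tag{3}$$
Here $t$ runs over orbit representatives. There is one in the split case, and one of each sign in the Hermitian case.

**Lemma 1.**

(a) *With $\sigma,\xi,\eta$ as in §2.2, $\eta|_{M\times S}\cong(\sigma_{t_1})_{t_2}$. The $G_1$-fixed vectors of $\sigma_{t_1}$ contribute only isotropic characters to the $Z$-spectrum of $\sigma$.*

(b) *In the split case, let $\kappa$ be a representation of $G_1$ such that $S$ acts trivially on $\kappa_t$. Then $S_5$ acts trivially on the reduction of $\kappa_t|_M$.*

*Proof.* (a) Put $C=M\times S$. The unipotent radical of $Q\cap R$ is $W=V_GV_{G_1}=UU_{e_1-e_2}$. By the Schrödinger models, the two representations
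$$\operatorname{Ind}_{CU}^{CW}\omega_\xi\qquad\text{and}\qquad\omega_{t_1}\otimes\omega_{t_2}$$
both restrict to $W$ as $\operatorname{Ind}_{YZ}^W\xi$. This restriction is irreducible, because $\omega_{t_1}$ is irreducible on $V_G$ and $\omega_{t_2}$ is irreducible on $W/V_G$. Since $C$ is perfect, the two representations of $CW$ are equivalent. Call them $\widetilde\omega$.

Consider the part of $\sigma|_{Q\cap R}$ with $Z$-spectrum in the $(Q\cap R)$-orbit of $\xi|_Z$. By restriction from $R$, it is $\operatorname{Ind}_{CW}^{Q\cap R}(\eta|_C\otimes\widetilde\omega)$. By two applications of (3), it is $\operatorname{Ind}_{CW}^{Q\cap R}((\sigma_{t_1})_{t_2}\otimes\widetilde\omega)$. The stabilizer of the class of $\widetilde\omega|_W$ is $CW$, so Mackey's theorem identifies the two multiplicity representations.

The last assertion holds because the $Z$-spectrum of $\omega_{t_1}$ consists of conjugates of $(t_1,0,0)|_Z$.

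(b) Write the roots of $G_1$ as $\pm f_i\pm f_j$, with $\alpha_7=f_1-f_2$ and $\alpha_5=f_3-f_4$. Let $R_1\subset G_1$ be the parabolic omitting $\alpha_4=f_4-f_5$. Its radical $U_1$ has centre $Z_1=\Lambda^2F^4$.

Take the character of $Z_1$ with nonzero components $t,t'$ on $f_1+f_2$ and $f_3+f_4$, and no other components. Its stabilizer is $(\mathrm{Sp}_4\times\mathrm{Spin}_4)U_1$, and $U_1$ modulo its kernel is a Heisenberg group. As in §2.2, $\kappa$ determines a multiplicity representation $\lambda$ of $\mathrm{Sp}_4\times\mathrm{Spin}_4$.

Repeat the proof of (a) with $W=V_{G_1}V_M$ and $C=S\times M^\flat$. The role of $YZ$ is played by the group generated by $Z_1$ and the roots $f_i+f_5,\ f_i+f_6$ for $i\le4$. We obtain $(\kappa_t)_{t'}\cong\lambda|_C$, where $S\times S_5$ is the usual subgroup $SL_2\times SL_2$ of $\mathrm{Sp}_4$. The kernel of $\lambda|_{\mathrm{Sp}_4}$ is normal and contains $S$. It is therefore all of $\mathrm{Sp}_4$, and contains $S_5$. ∎

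**Lemma 2.** *Let $(\mathcal G,\alpha)$ be $(G_1,\alpha_7)$ or, in the split case, $(M,\alpha_2)$ or $(M,\alpha_5)$. Let $N_\alpha$ be the abelian radical of the parabolic of $\mathcal G$ omitting $\alpha$; it is a quadratic space. The $N_\alpha$-spectrum of a representation $\rho$ of $\mathcal G$ lies in the null cone if and only if the $SL_2$ of $\alpha$ acts trivially on all $\rho_t$.*

*Proof.* The group $N_\alpha$ is the product of the centre of $V_{\mathcal G}$, a Lagrangian subspace, and the root group of $\alpha$. By (3) and the Schrödinger model, the nonzero part of the spectral measure is carried by the conjugates of the characters $(t,0,t')$. Here $t'$ is distributed according to the spectral measure of $\rho_t$ on that root group. The quadratic form at $(t,0,t')$ is a nonzero multiple of $tt'$. So the null cone condition says that the root group acts trivially on all $\rho_t$. Now apply Howe–Moore. ∎

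## 3. The form of a singular representation

Fix $\xi=(t_1,t_2,0)$ of rank two. For a representation $\pi$ of $H$, put
$$\Theta_R(\pi)=\operatorname{Ind}_{R_\xi}^R\big((\pi\boxtimes1_S)\otimes\omega_\xi\big).$$
By §2.1 and (2), both $\Theta(\pi)$ and $\Theta_R(\pi)$ restrict to $\operatorname{Ind}_{(H\times T_3)N}^{P\cap R}(\pi\otimes\xi)$. We regard them as acting on this one Hilbert space, where they agree on $P\cap R$.

**Proposition 3.** *Let $\sigma$ be a representation of $G$.*

(a) *The $N$-spectral subspace of $\mathcal O$ is $G$-invariant.*

(b) *If this subspace is everything, then $(\sigma|_P,\sigma|_R)\cong(\Theta(\pi),\Theta_R(\pi))$ for a unique $\pi$. For two such representations, $\operatorname{Hom}_G(\sigma,\sigma')=\operatorname{Hom}_H(\pi,\pi')$.*

(c) *Each rank-one orbit carries exactly one irreducible representation of $G$. Every representation of rank one is a sum of copies of these.*

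*Proof.* (a) Up to a null set, $\mathcal O$ lies over $\Omega$. In (2), the $U_{2e_3}$-fixed part of $\eta$ has $N$-spectrum in $\mathcal O$, and its orthogonal complement has spectrum of rank three. The fixed part equals $\eta^S$, which is $(H\times S)$-invariant. So the spectral subspace is invariant under $R$ as well as $P$, and these groups generate $G$.

(b) By the proof of (a), $\eta=\pi\boxtimes1_S$. Write $\sigma|_P=\operatorname{Ind}_{P_\xi}^P(\tau\otimes\xi)$, where $\tau$ is a representation of $(H\times T_3)X^-$. Compare the two restrictions to $P\cap R$. By Mackey's theorem, their identification is induced by an equivalence $\tau|_{H\times T_3}\cong\pi\boxtimes1$. Since $[T_3,X^-]=X^-$, the representation $\tau$ is trivial on $X^-$. This identifies the pair.

Every $P$-intertwiner is induced by an $H$-intertwiner, so it also intertwines $R$, and hence $G$.

(c) Existence is given by the minimal representations [KS, To, Sah]. If $\sigma$ has rank one, its $Z$-spectrum is isotropic. By Lemma 1(a), $G_1$ acts trivially on each $\sigma_t$. The summands of (3) are then the spectral subspaces of the rank-one orbits, so they are invariant under both $P$ and $Q$.

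On each summand, argue as in (b) with $Q$ in place of $R$. The reductive part $L\cap G_1$ of the stabilizer of $(t,0,0)$ acts on the inducing space by the fixed character appearing in the Schrödinger model of $\omega_t$. The unipotent radical of the stabilizer in $L$ is generated by commutators with $L\cap G_1$, so it acts trivially. The actions of $P$ and $Q$ are thus determined by the multiplicity. ∎

Call $\pi$ *extendable* if $\Theta(\pi)$ extends to $G$. By (b), the extension is unique. Parts 1 and 2 of Theorem A are now reduced to showing that extendable means thin.

As in [DS], tensor products supply a first example. Write $\xi=\xi_1\xi_2$ with $\xi_1=(t_1,0,0)$ and $\xi_2=(0,t_2,0)$, and tensor the corresponding minimal representations. The $L$-orbit of $(\xi_1,\xi_2)$ is open in the product of the two rank-one orbits, and its stabilizer is $(M\times T_3)X^-$. Since $M$ has no nontrivial characters, induction in stages and Proposition 3 give:

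$(\ast)$ *Some extendable representation of $H$ contains $L^2(H/M)$.*

## 4. Gluing

We use two general results.

* **Tits** [Ti, §13]. A group with a BN-pair is the amalgamated sum of its standard parabolic subgroups of semisimple rank at most two.
* **Voiculescu** [V]. If $\rho\prec\rho'$ are representations of a second countable locally compact group $K$, then $\rho\oplus\rho'^{\oplus\infty}$ and $\rho'^{\oplus\infty}$ are approximately unitarily equivalent as representations of $C^*(K)$.

The second result gives isometries $T_n:\mathcal H_\rho\to\mathcal H_{\rho'}^{\oplus\infty}$ such that
$$T_n\rho(k)v-\rho'^{\oplus\infty}(k)T_nv\longrightarrow0\qquad(k\in K,\ v\in\mathcal H_\rho).$$
Indeed, for $v=\rho(a)v_0$ apply approximate equivalence to $a$ and $ka$ in $C^*(K)$; such vectors are dense. We call $(T_n)$ *asymptotic intertwiners*.

Let $Q'$ be the standard parabolic whose relative simple roots are $\alpha_6$ and $\alpha_7$. Then $Q'\subseteq Q$, with equality in the Hermitian case. Put $B_M=B\cap M=Q'\cap M$. This is a Borel subgroup of $M$ in the split case, and equals $M$ in the Hermitian case.

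**Lemma 4.** *Let representations of $P$ and $R$ on a Hilbert space $\mathcal H$ agree on $P\cap R$. Suppose there are a representation $\sigma$ of $G$ and isometries $J_n:\mathcal H\to\mathcal H_\sigma$ such that*
$$J_n(gf)-\sigma(g)J_nf\to0\qquad\text{for all } f\in\mathcal H,\ g\in(P\cap Q')\cup S.$$
*Then the two representations extend to a representation of $G$.*

*Proof.* By induction on length, the same limit relation holds for every word in $P\cap Q'$ and $S$. Suppose such a word equals $1$ in $G$ and acts on $\mathcal H$ by the operator $A$. Then $\|Af-f\|=\|J_nAf-J_nf\|\to0$, so $A=1$.

Since $P\cap Q'$ and $S$ generate $Q'$, we obtain an action of $Q'$. It agrees with the given actions on $P\cap Q'$ and on $R\cap Q'=\langle B,S\rangle$.

Every standard parabolic of semisimple rank at most two lies in $P$, $R$ or $Q'$. Tits' theorem therefore gives a homomorphism from $G$ to the unitary group of $\mathcal H$ extending all three actions. It is strongly continuous on $P$ and on the conjugates of $P$, hence on the open Bruhat cell, hence on $G$. ∎

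**Proposition 5.** *If $\pi'$ is extendable and $\pi|_{B_M}\prec\pi'|_{B_M}$, then $\pi$ is extendable.*

*Proof.* Choose a Borel section $s:\Omega\to L_0$ that takes values almost everywhere in $B$. In signature $(1,1)$, let it take values in $Bw_{12}$ on the second open orbit. The representatives $s(y)x$, with $y\in\Omega$ and $x\in X$, realize the pair $(\Theta(\pi),\Theta_R(\pi))$ on $L^2(\Omega\times X)\otimes\mathcal H_\pi$.

The group $S$ fixes $\Omega$ pointwise and is normalized by $L_0$. It therefore acts by operators $a(g)\otimes1$, where $a(g)$ does not depend on $\pi$.

An element $p\in P\cap Q'$ acts by
$$(pf)(\zeta)=c(p,\zeta)\,\pi(h(p,\zeta))\,f(p^{-1}\zeta),$$
where the scalar $c$ does not depend on $\pi$. Here $h=h(p,\zeta)$ is the $H$-component of $k=g^{-1}pg'\in P_\xi$, and $g,g'$ are the representatives of $\zeta$ and $p^{-1}\zeta$.

We claim that $h\in B_M$. In the Hermitian case $p$ preserves the sign on $U_{2e_1}$. So in all cases $g$ and $g'$ both lie in $B$ or both lie in $Bw_{12}$. Thus $k$ lies in $Q'$ or, in signature $(1,1)$, possibly in $w_{12}^{-1}Qw_{12}$. That group is closed and contains $T_3N$, so it contains $hx^-$ for some $x^-\in X^-$. Conjugation by $T_3$ fixes $h$ and contracts $x^-$ to $1$. Hence the group contains $h$, and (1) proves the claim.

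Now take asymptotic $B_M$-intertwiners $T_n$ from $\pi$ to $\pi'^{\oplus\infty}$, and put $J_n=1\otimes T_n$. These isometries intertwine $S$ exactly. By dominated convergence they intertwine $P\cap Q'$ asymptotically. By Proposition 3(b), the pair attached to $\pi'^{\oplus\infty}$ comes from a representation of $G$. Lemma 4 applies. ∎

Together with $(\ast)$, this gives:

**Corollary 6.** *If $\pi|_{B_M}\prec L^2(H/M)|_{B_M}$, then $\pi$ is extendable.*

## 5. Proof of Theorem A: the split case

Write $\pi_t$ for the reduction of $\pi|_M$. The subgroups $N_{\alpha_2}$ and $N_{\alpha_5}$ of $M$ are the groups $\Lambda^2F^4$ attached to the two families of maximal isotropic subspaces of $\mathbb O_{12}$. They are conjugate in $H$, and their quadratic form is the Pfaffian. By Lemma 2,
$$\pi\text{ is thin}\iff S_5\text{ acts trivially on }\pi_t\iff S_2\times S_5\text{ acts trivially on }\pi_t.$$

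**Necessity.** Let $\sigma$ extend $\Theta(\pi)$. By Proposition 3 and Lemma 1(a), $(\sigma_{t_1})_{t_2}=\pi|_M\boxtimes1_S$. Lemma 1(b) shows that $S_5$ acts trivially on $\pi_t$.

**Sufficiency.** The space $H/M$ is a quadric
$$\{(v,x)\in\mathbb O_{12}\oplus F: n(v)=c(1-x^2)\},$$
where $n$ is the quadratic form on $\mathbb O_{12}$ and $c\neq0$. Transitivity of $H$ follows from Witt's theorem and the surjectivity of the spinor norm of split $SO_8$.

The $M$-representation $L^2(\{n=a\})$ depends only on the square class of $a\ne0$. The function $1-x^2$ takes values in each square class on a set of positive measure. Hence $L^2(H/M)|_M$ is weakly equivalent to $L^2(\mathbb O_{12})$.

Now $L^2(\mathbb O_{12})$ is the Weil representation of the dual pair $(O_8,SL_2)$. Use the mixed model for the isotropic plane $E$ stabilized by $Q_M$. It consists of functions on $\operatorname{Hom}(E,F^2)$ with values in the Weil representation of $(O_4,SL_2)$. The group $Q_M$ is transitive on the invertible maps. The stabilizer is $(S_2\times S_5)V_M$, and it acts on the fibre by $\omega_t$. So the reduction of $L^2(\mathbb O_{12})$ is the regular representation of $S_3$, with $S_2\times S_5$ acting trivially.

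If $\pi$ is thin, then $\pi_t$ also factors through $S_3$. The Borel subgroup of $S_3$ is amenable, so on that subgroup $\pi_t$ is weakly contained in the regular representation. Since $Q_M=B_MM^\flat$, the second term of (3) restricts to $B_M$ as
$$\operatorname{Ind}_{(B\cap M^\flat)V_M}^{B_M}(\pi_t\otimes\omega_t).$$
Tensor products and induction preserve weak containment, so this is weakly contained in $L^2(\mathbb O_{12})|_{B_M}$.

The same is true of the first term $\pi^M$. Indeed, $B_M$ is amenable. If $(\varphi_n)$ is a Reiter sequence for $B_M$ and $f$ is a probability density on $\mathbb O_{12}$, then the unit vectors $(\varphi_n*f)^{1/2}$ are almost invariant. Corollary 6 now shows that $\pi$ is extendable.

**The list.** Fix an additive character of $F$. We use the following results of Li [L1, L2] for split $O_9(F)$.

* An irreducible representation of rank at most two is a character, or a character twist of the stable range lift of a genuine irreducible unitary representation $\tau$ of $\mathrm{Mp}_2(F)$. Every such lift is unitary and has rank two.
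* On the stabilizer of a maximal isotropic subspace, the lift is induced from the stabilizer of a rank-two alternating form. The metaplectic group of that form acts on the Mackey multiplicity space by $\tau^\vee$.

The corresponding parabolic of $H$ is still transitive on the rank-two forms, and it contains their symplectic groups. By Mackey's theorem the lifts remain irreducible and pairwise inequivalent on $H$. They are thin.

Conversely, let $\pi$ be irreducible and thin. The kernel of $H\to SO_9$ lies in $S_2\times S_5$ and acts trivially on $\omega_t$. By (3) it acts trivially on $\pi$. The image of $H$ is normal of finite index in $O_9(F)$. Induce $\pi$ to $O_9(F)$ and apply Li's classification to an irreducible summand. Since $H$ is perfect, $\pi$ is trivial or one of the lifts. With Proposition 3, this proves Theorem A in the split case. ∎

## 6. Proof of Theorem A: the Hermitian case

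**Sufficiency.** The generic $M$-orbits on $H/M$ are spheres in $\mathbb O_{12}$. So every $\mathrm{Harm}_k(\mathbb O_{12})$ occurs in $L^2(H/M)$, and Corollary 6 applies.

For necessity we need a form of the known condition on massless representations of the conformal group; see [AL]. We include a proof that covers reducible representations.

**Lemma 7.** *Let $\kappa$ be a representation of $G_1=\mathrm{Spin}(2,10)$ whose $N_{\alpha_7}$-spectrum lies in the null cone. Then every $M$-type of $\kappa_t$ is $\mathrm{Harm}_k(\mathbb O_{12})$ or $\mathrm{Harm}_k(\mathbb O_{13})$ for some $k$.*

*Proof.* Identify $\mathfrak{so}_{12}(\mathbb C)$ with $\Lambda^2\mathbb C^{12}$. Define an equivariant map $q:S^2\mathbb C^{12}\to\mathcal U(\mathfrak{so}_{12})$ by symmetrizing in $a,b$ the sum
$$\sum_c(a\wedge c)(b\wedge c^*),$$
where $c,c^*$ run over dual bases.

Choose isotropic vectors $u_1,u_2,u_3$, dual isotropic vectors $u_1',u_2',u_3'$, and an orthonormal basis $y_1,\dots,y_6$ of their orthogonal complement. Arrange that $u_1,u_2$ give the standard real isotropic flag, and that $u_3,u_3'$ and the $y_a$ span $\mathbb O_{23}\otimes\mathbb C$.

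The element $q(u_1,u_1)$ is the quadratic form of $N_{\alpha_7}$, so it kills the smooth vectors of $\kappa$. By equivariance, so does $q$ of every traceless tensor. In particular, so does $q(u_k,u_l)$ for $k,l\le3$.

Put
$$x_1=u_2\wedge u_3,\quad x_2=u_3\wedge u_1,\quad x_3=u_1\wedge u_2,\qquad W_a=\sum_kx_k\,(u_k\wedge y_a).$$
Then
$$\sum_{k,l}x_kx_l\,q(u_k,u_l)=\sum_aW_a^2.$$
Indeed, the terms with $c=y_a$ give the right side. In the remaining terms, move the factor $u_k\wedge u_j$ or $u_l\wedge u_j$ to the left. The commutators, summed over $j$, give a constant multiple of $u_k\wedge u_l$, which cancels by symmetry. What is left vanishes because $\sum_kx_k(u_k\wedge u_j)=0$.

The element $W_a$ is the image of $u_1\wedge u_2\wedge u_3\wedge y_a$ under the equivariant Pfaffian map $\Lambda^4\mathbb C^{12}\to\mathcal U(\mathfrak{so}_{12})$. The Heisenberg algebra $\mathfrak v$ of $G_1$ kills this four-vector, so it commutes with $W_a$. Also $W_a-x_3(u_3\wedge y_a)\in\mathcal U(\mathfrak v)$, and $x_3$ spans the centre of $\mathfrak v$. Hence $W_a$ acts on $\kappa_t\otimes\omega_t$ as
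$$c_t\,\kappa_t(u_3\wedge y_a)\otimes1+1\otimes\omega_t(W_a),\qquad c_t\ne0.$$
The operator $\omega_t(W_a)$ commutes with the Heisenberg group and so is scalar. It is zero because $W_a$ has nonzero weight under the complex torus of $M$ that scales $u_3$.

We have shown that $D=\sum_aW_a^2$ kills the smooth vectors of $\kappa$. Thus $\kappa(D\varphi)=0$ for all $\varphi\in C_c^\infty(MV_{G_1})$. The same then holds in almost every fibre $\kappa_t\otimes\omega_t$, and $\kappa_t$ depends only on the sign of $t$. Consequently every $M$-type $\mu$ of $\kappa_t$ is killed by $\sum_a(u_3\wedge y_a)^2$.

By equivariance, the analogue of $q$ for $\mathfrak{so}_8$ vanishes in $\mu$ on all traceless tensors. Consider the split Casimir operator on $\mu\otimes\mathbb O_{23}$, whose matrix entries are $\mu(a\wedge b)$. The symmetric part of its square is therefore scalar, and the antisymmetric part is a multiple of the operator itself. So it has at most two eigenvalues.

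Use coordinates in which $\mathbb O_{23}$ has weights $\pm\varepsilon_i$, with signs chosen so that $\mu_4\ge0$. On the component $\mu\pm\varepsilon_i$, the eigenvalue is $\pm(\mu_i+4-i)$, up to a common shift and scale. If $\mu_i>\mu_{i+1}$ for some $i\le3$, then $\mu+\varepsilon_1$, $\mu+\varepsilon_{i+1}$ and $\mu-\varepsilon_i$ all occur, with three distinct eigenvalues. Hence $\mu$ is a multiple of a half-spin weight. The half-spin representations are $\mathbb O_{12}$ and $\mathbb O_{13}$. ∎

**Necessity.** Let $\sigma$ extend $\Theta(\pi)$. As before, $(\sigma_{t_1})_{t_2}=\pi|_M\boxtimes1_S$. By Lemmas 2 and 7, each $M$-type of $\pi$ is harmonic for $\mathbb O_{12}$ or $\mathbb O_{13}$.

Apply the same argument at $w_{12}\xi$. Since $w_{12}$ exchanges $\mathbb O_{13}$ and $\mathbb O_{23}$, each $M$-type is also harmonic for $\mathbb O_{12}$ or $\mathbb O_{23}$. It is therefore harmonic for $\mathbb O_{12}$, and $\pi$ is thin.

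**The list.** For $\mathrm{Spin}(9)$, the branching rule shows that the thin irreducibles have highest weight $(k,0,0,0)$. A thin representation of $\mathrm{Spin}(1,8)$ factors through $SO_0(1,8)$. The unitary dual of that group is listed, with $SO(8)$-types, in [Hi]. The representations having only types $(j,0,0,0)$ are those in the table. With Proposition 3, this completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

Take $\xi=\pm(1,1,1)$ or $\pm(1,1,-1)$, according to the spectrum of $\Pi$. Then $P_\xi=(\{\pm1\}\times G')N$, where $\{\pm1\}$ is the centre of $G$. The centre acts trivially in $\Pi$, and by definition in $\Theta(\pi)$. Let $K_i\supset M$ be the stabilizer in $G'$ of the line $U_{2e_i}$. Up to conjugacy, these are the groups $K$ of the theorem.

### The formula

The open $(P\cap R)$-orbits in $L\xi$ pass through $w\xi$, where $w=1$ in the definite case and $w\in\{1,w_{23}\}$ otherwise. Let $H_w$ be the group $H$ attached to $w\xi|_Z$. Then $w^{-1}H_ww$ is one of the $K_i$. Put $\pi^w(h)=\pi(w^{-1}hw)$.

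By induction in stages, the corresponding summand of $\Theta(\pi)|_{P\cap R}$ is the right side of (2), with
$$\eta^w=\operatorname{Ind}_{\{\pm1\}H_wU_{2e_3}}^{H_w\times B_3}(\pi^w\otimes w\xi)\quad\text{on}\quad\mathcal H_\pi\otimes L^2(\mathbb R_+).$$
The identity component $B_3^0$ acts irreducibly on the second factor. For each $k\ge2$ this action extends to the discrete series $D_k$ of $S$ of weight $k$. It is holomorphic or antiholomorphic according to the sign of $w\xi$ on $U_{2e_3}$.

Now write highest weights $\mu$ of $M$ in coordinates in which $\mathbb O_{12}$ is $(1,0,0,0)$. Let $p_l^w$ be the projection of $\pi^w$ onto the $M$-types with $2\mu_2=l$. Define
$$\eta^w(s)=\sum_{l\ge0}p_l^w\otimes D_{l+4}(s),\qquad s\in S.\tag{4}$$

This agrees with the given action of $B_3$. To check it on $-1_S$, note that $-1_S=(-1_G)z$, where $z$ is the nontrivial central element of $H_w$, and that $z$ acts on the type $\mu$ by $(-1)^{2\mu_2}$. So whenever the $p_l^w$ commute with $H_w$, formulas (4) and (2) define an action of $R$ that agrees with $\Theta(\pi)$ on $P\cap R$.

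**Lemma 8.** *For $\pi=\gamma$, the $p_l^w$ commute with $H_w$, and this action of $R$ is $\Pi|_R$.*

*Proof.* We use the identity
$$\omega_t\otimes\omega_u\cong\big(\omega_{tu/(t+u)}|_{\mathcal G^\flat}\big)\otimes\omega_{t+u}\qquad(t+u\neq0),$$
as in [DS, §5]. It implies the following. If $\rho,\rho'$ have no $\mathcal G$-fixed vectors, then each reduction of $\rho\otimes\rho'$ is a sum of copies of representations $\rho_t\otimes\rho'_u\otimes\omega_\pm|_{\mathcal G^\flat}$.

First take $\mathcal G=G$. The reductions of a minimal representation are trivial. So the reductions of $\Pi$ are sums of copies of $(\Pi_2)_t\otimes\omega_\pm|_{G_1}$.

Likewise, a multiple of $\omega_\pm|_{G_1}$ is a reduction of the tensor square of a minimal representation, which has rank two. By Theorem A and Lemma 1(a), $\omega_\pm|_{G_1}$ has no fixed vectors, and its reductions are sums of $\mathrm{Harm}_k(\mathbb O_{12})\boxtimes1_S$. Similarly, $(\Pi_2)_t$ has no fixed vectors and has trivial reductions.

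Next take $\mathcal G=G_1$. The classical theory of spherical harmonics gives
$$\omega_\pm|_{M\times S}=\bigoplus_l\mathrm{Harm}_l(\mathbb O_{23})\boxtimes D_{l+4}.$$
Hence the twofold reductions of $\Pi$ are sums of copies of
$$\big(\mathrm{Harm}_k(\mathbb O_{12})\otimes\mathrm{Harm}_l(\mathbb O_{23})\big)\boxtimes D_{l+4}.$$

The representation $\mathrm{Harm}_k(\mathbb O_{12})$ lies in $\operatorname{Ind}_{\mathrm{Spin}(7)}^M1$. The representation $\mathrm{Harm}_l(\mathbb O_{23})$ restricts irreducibly to this $\mathrm{Spin}(7)$, with highest weight $(l/2,l/2,l/2)$. So each constituent $\mu$ of their tensor product contains that $\mathrm{Spin}(7)$-type. Interlacing forces $\mu_2=l/2$.

Let $\eta'$ be the representation of $H_w\times S$ attached to $\Pi$ in §2.2. By (2) and Mackey's theorem, we may identify its restriction to $H_w\times B_3$ with $\eta^w$. By Lemma 1(a) and the computation above, $S$ acts on the range of $p_l^w\otimes1$ by a multiple of $D_{l+4}$. Since $D_{l+4}$ is irreducible on $B_3^0$, this action is exactly (4). Finally, the $p_l^w\otimes1$ are the $S$-isotypic projections, so they commute with $H_w$. ∎

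*Remark.* We do not use [DS, Lemma 5.1]. Its proof treats a rank-zero representation of $SL_2\times O(j-2)$ as a sum of characters, although the compact factor can act nontrivially. The factors $\mathrm{Harm}_k(\mathbb O_{12})$ above account for that action.

### Gluing

Let $\pi$ satisfy the hypothesis of Theorem B. Write $e_\mu$ for the central idempotent measure on $M$ attached to $\mu$. If $h\in H_w$ and $\mu_2\ne\mu_2'$, then Lemma 8 says that $\gamma^w$ kills the measure $e_\mu*\delta_h*e_{\mu'}$. By weak containment, so does $\pi^w$. Thus the $p_l^w$ commute with $H_w$, and (4) defines an action of $R$.

Realize $\Theta(\pi)$ as a sum over the open $B$-orbits in $L\xi$, using representatives in $Bw$. Here $w=1$ in the definite case, and $w\in\{1,\ w_{23},\ w_{12}w_{23}\}$ otherwise.

In the indefinite case, $P\cap Q$ preserves the sum of the first two summands and also the third, because it preserves the sign on $U_{2e_1}$. Since $w_{23}\in Q$, its $G'$-valued cocycle on the first two summands lies in $G'\cap Q=K_1$. On the third it lies in $G'\cap w^{-1}Qw=K_3$. In the definite case it lies in $K_1$.

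On each summand, $S$ acts by operators $\sum_la_l(s)\otimes p_l$. The unitaries $a_l(s)$ do not depend on $\pi$, and the $p_l$ are sums of $M$-isotypic projections.

On each summand put $J_n=1\otimes T_n^{(i)}$, where $T_n^{(i)}$ are asymptotic intertwiners from $\pi$ to $\gamma^{\oplus\infty}$ for the relevant group $K_i$. By dominated convergence, the $J_n$ asymptotically intertwine $P\cap Q$. Integration over $M\subset K_i$ shows that the $T_n^{(i)}$ asymptotically intertwine each $M$-isotypic projection. So the $J_n$ asymptotically intertwine $S$, first on functions with values in one isotypic component and then on all functions by density.

Lemma 4, with $\sigma=\Pi^{\oplus\infty}$, now gives the extension $\theta(\pi)$. Formula (4) commutes with $G'$-intertwiners and with direct integrals. Every $P$-intertwiner comes from a $G'$-intertwiner, so
$$\operatorname{Hom}_G(\theta(\pi),\theta(\pi'))=\operatorname{Hom}_{G'}(\pi,\pi').$$
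Lemma 8 gives $\theta(\gamma)=\Pi$. Every $\pi$ in the support of $\gamma$ satisfies $\pi\prec\gamma$, and hence the hypothesis.

### Complementary series

Let $\mathcal X=F_{4(-20)}/\mathrm{Spin}(9)$. Its root multiplicities are $8$ and $7$, so $\rho=11$. The spherical representations $\pi_\nu$ with $0<\nu<5$ are unitary [Ko]. They are not tempered, so they lie outside the support of $\gamma=L^2(\mathcal X)$.

The space of $\pi_\nu$ is generated by the translates $v_x$, $x\in\mathcal X$, of its spherical vector. These satisfy
$$\langle v_x,v_y\rangle=O\big(e^{(\nu-11)d(x,y)}\big).$$
In polar coordinates, Haar measure on $\mathrm{Spin}(1,8)$ has density $\sinh^7(2r)=O(e^{14r})$. So for $\nu<4$ and either choice of $K$, the positive definite function $k\mapsto\langle\pi_\nu(k)v_x,v_x\rangle$ lies in $L^2(K)$.

By Godement's theorem [Di, 13.8.6], this function has a positive convolution square root in $L^2(K)$. Like the function itself, the square root is bi-invariant under the compact stabilizer $K_x$. So the $K$-representation generated by $v_x$ embeds in $L^2(K/K_x)$.

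The group $K$ acts properly on $\mathcal X$. The points $x$ of principal orbit type form a dense conull set, and for such $x$ the representation $\gamma|_K$ is a multiple of $L^2(K/K_x)$. The corresponding vectors $v_x$ span a dense subspace of $\pi_\nu$. Hence $\pi_\nu|_K\prec\gamma|_K$ for $\nu<4$. The case $\nu=4$ follows by continuity of the spherical function in $\nu$. This completes the proof of Theorem B. ∎
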